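\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PSR}{\mathsf{PSR}}
\newcommand{\ISR}{\mathsf{ISR}}
\newcommand{\Dep}{\mathsf{Dep}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Phigh}{P^{\mathrm{hi}}}
\newcommand{\Pmid}{P^{\mathrm{mid}}}
\newcommand{\Plow}{P^{\mathrm{lo}}}

\title{Computing Total Functions with Imperfectly Shared Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

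\begin{abstract}
We study how much communication is lost when the random bits shared by two players are noisy. Canonne, Guruswami, Meka and Sudan showed that a $k$-bit public-coin protocol can always be simulated with $2^{O(k)}$ bits, and that there is a promise problem for which this exponential loss is necessary. The case of total functions was left open.

We show that the exponential loss is necessary for total functions too. Alice and Bob each hold an $n\times 2$ matrix over $\F_q$, and they must decide whether the columns of the difference are linearly dependent. With perfectly shared randomness, one message of $O(\log q)$ bits suffices. With any positive amount of noise, and for all large enough $n$, the players need $\Omega(q)$ bits, however many rounds they use. This bound is tight, and it holds for every finite source whose maximal correlation is less than one.

The proof uses a union bound like the one behind the protocol of Ghazi, Komargodski, Kothari and Sudan for contextual uncertainty. That argument needs independent samples, while ours are only pairwise independent. Our main lemma shows that, on a suitable subspace of inputs, a protocol with noisy randomness cannot tell the difference.
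\end{abstract}

\section{Introduction}

Players can keep their messages short when they already have a lot in common. The simplest thing to have in common is a random string, which lets them compare arbitrarily long inputs by exchanging a few bits of a hash. Such protocols look fragile, since one corrupted bit of the seed may change the hash completely. Bavarian, Gavinsky and Ito~\cite{BGI14} and Canonne, Guruswami, Meka and Sudan~\cite{CGMS15} asked what remains when each player sees a noisy version of the string. Surprisingly, equality can still be tested with $O(1)$ bits. In general the cost can grow exponentially, but the known example of this relies on a promise about the inputs. In this work we remove the promise. We first describe the model and our results, and then explain how they relate to earlier work.

\paragraph{Model.}
Alice has an input $x$, Bob has an input $y$, and Bob must output $f(x,y)$ with probability at least $2/3$. The function $f$ is \emph{total} if this is required for every pair $(x,y)$. We write $\PSR(f)$ for the communication needed with perfectly shared randomness.

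A \emph{source} is a distribution $\mu$ on a product of two finite sets. The players receive as many independent samples $(r_i,r_i')\sim\mu$ as they like, with $r_i$ going to Alice and $r_i'$ to Bob. We write $\ISR_\mu(f)$ for the communication needed with this source. The standard example is a pair of uniform $\pm1$ bits with $\Ex[r_ir_i']=\rho$, for which we write $\ISR_\rho(f)$.

For every fixed $\rho\in(0,1)$, it is shown in~\cite{CGMS15} that $\ISR_\rho(f)\le 2^{O(\PSR(f))}$, and that some promise problem requires an exponential blow-up. Total functions often behave better than promise problems, and there is evidence that they might do so here~\cite{GKS16}. This leads to the following question: is $\ISR_\rho(f)$ bounded by a polynomial in $\PSR(f)$ for every total function $f$?

\paragraph{Results.}
We answer this question in the negative, with a gap that matches the general simulation up to the constant in the exponent.

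\begin{theorem}\label{thm:main}
For every $\rho\in[0,1)$ and every $k\ge 8$, there is a total Boolean function $f$ with
\[
\PSR(f)\le k\qquad\text{and}\qquad \ISR_\rho(f)\ge \frac{2^{\lfloor k/8\rfloor}}{100}-3 .
\]
The first bound is achieved by a one-way protocol, and the second holds for any number of rounds.
\end{theorem}

The function is a basic one from linear algebra. For a prime power $q$ and an integer $m\ge2$, let $X_n\triangleq\F_q^{n\times m}$. For $x,y\in X_n$, let $\Dep_{n,m,q}(x,y)=1$ if the $m$ columns of $x-y$ are linearly dependent, and let it be $0$ otherwise. Let
\[
Q\triangleq\frac{q^m-1}{q-1}
\]
be the number of one-dimensional subspaces of $\F_q^m$. Our bounds for this function are as follows.

\begin{theorem}\label{thm:ub}
For every $n$, it holds that $\PSR(\Dep_{n,m,q})\le m(m+2)\lceil\log q\rceil$, by a one-way protocol. For every $\rho\in(0,1)$, it holds that $\ISR_\rho(\Dep_{n,m,q})=O_\rho(Q)$.
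\end{theorem}

\begin{theorem}\label{thm:lb}
Let $\mu$ be a source with maximal correlation\footnote{The maximal correlation of $\mu$ is the supremum of $\Ex_{(r,r')\sim\mu}[\alpha(r)\beta(r')]$ over real functions $\alpha,\beta$ with mean $0$ and variance at most $1$. For $\rho$-correlated bits it equals $\rho$.} less than $1$. For every $q$ and $m$ there is $n_0$ such that, for all $n\ge n_0$,
\[
\ISR_\mu(\Dep_{n,m,q})\ge \frac{Q}{100}-3 .
\]
\end{theorem}

Theorem~\ref{thm:main} is the case $m=2$ and $q=2^{\lfloor k/8\rfloor}$. Taking $q=2$ shows that large fields are not essential.

\begin{corollary}
For every $\rho\in(0,1)$, every $m\ge2$ and all large enough $n$, it holds that $\PSR(\Dep_{n,m,2})=O(m^2)$ and $\ISR_\rho(\Dep_{n,m,2})=\Theta_\rho(2^m)$.
\end{corollary}

In words, once the randomness is noisy, the players can do essentially nothing better than try the $Q$ possible dependencies one at a time. The hypothesis on $\mu$ cannot be weakened, because a source with maximal correlation $1$ yields perfectly shared bits~\cite{Wit75}.

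The inputs in Theorem~\ref{thm:lb} are necessarily long. Private coins simulate public ones at an additive cost that is logarithmic in the input length~\cite{New91}, so $n_0$ must be exponential in $Q$ when $Q$ is large. Our value of $n_0$ is far larger than this, since it comes from the density Hales--Jewett theorem. Thus we rule out every subexponential bound on $\ISR_\rho$ in terms of $\PSR$ alone, but not bounds with an extra term such as $\log\log n$.

We now sketch the idea of the proof. In their work on contextual uncertainty, Ghazi, Komargodski, Kothari and Sudan~\cite{GKKS15} observed that a $c$-bit protocol offers only $2^c$ candidate behaviors, so that a union bound over $O(c)$ independent samples controls all of them at once. They use this to design a protocol, and we use a similar bound to limit one. Our samples are the $Q$ projections $xv$ of Alice's input, one for each direction $v$ in $\F_q^m$. If they were independent, no transcript could say much about more than $O(c)$ of them, and the lower bound would follow. They are only pairwise independent, and this is exactly what the public-coin protocol exploits. We show that a protocol with noisy randomness cannot exploit it. Section~\ref{sec:overview} gives a fuller overview.

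\paragraph{Contrast with prior work.}
The closest earlier result is the lower bound of~\cite{CGMS15}, which concerns a gap version of the inner product of sparse vectors. Its proof combines an invariance principle with the hardness of agreeing on a random coordinate. We follow~\cite{CG15} in viewing noisy protocols as computations on Gaussians, but the argument is different. In their problem, changing a few input coordinates hardly matters, whereas a single entry can change the value of $\Dep$.

Ghazi, Kamath and Sudan~\cite{GKS16} proved that, for total permutation-invariant functions of Boolean strings, noise causes only a polynomial blow-up after an additive $O(\log\log n)$ overhead. To our knowledge, no superpolynomial gap of the kind in Theorem~\ref{thm:main} was known for any total function.

Two lower bounds in~\cite{GKKS15} concern related difficulties. The first says that agreeing on a common object from noisy copies is expensive. The second says that a parity of $x\oplus y$ is expensive to compute when the players know its index set only approximately. Our public-coin protocol similarly depends on both players knowing the same random linear map. We do not use these theorems as black boxes.

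Several of our other tools are standard. The last step of the lower bound is a corruption argument in the style of~\cite{BFS86,Raz92}. The principle that contractions govern the independence of functions of Gaussians goes back to~\cite{UZ89,NR14}. Our choice of eigenvalue thresholds is the usual device from strong regularity lemmas~\cite{AFKS00}.

\paragraph{Organization.}
Section~\ref{sec:model} defines the model and reduces every noisy source to a Gaussian one. Section~\ref{sec:ub} proves Theorem~\ref{thm:ub}. Section~\ref{sec:lb} proves Theorem~\ref{thm:lb} from a structural lemma, which is proved in Section~\ref{sec:hom}. Section~\ref{sec:conc} lists open questions.

\section{The Imperfectly Shared Randomness Model}\label{sec:model}

We first fix our conventions, and then describe the form of protocol that the lower bound works with.

\subsection{Communication with a Noisy Source}

We write $[s]$ for $\{1,\dots,s\}$, $\log$ for the logarithm in base $2$, and $a_+$ for $\max\{a,0\}$. The norm $\|T\|$ of a matrix or tensor is the square root of the sum of the squares of its entries.

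\begin{definition}[\cite{BGI14,CGMS15}]
In a protocol with source $\mu$, Alice receives $r$ and Bob receives $r'$, where $(r,r')\sim\mu^{N}$ and $N$ is any finite number. Both may also use private coins. The cost is the maximum number of bits exchanged. We let $\ISR_\mu(f)$ be the least cost of such a protocol that computes $f$ with error at most $1/3$ on every input.
\end{definition}

At the price of one extra bit, we may assume that the transcript determines the output. By the rectangle property, the probability of a transcript $\tau$ given $x,y,r,r'$ is a product $\alpha_\tau(x,r)\beta_\tau(y,r')$ of two numbers in $[0,1]$.

\subsection{Smooth Protocols}

From now on, $u$, $z$ and $z'$ denote independent standard Gaussian vectors in $\R^N$.

\begin{definition}
Let $\sigma\in(0,1)$. A function $F\colon\R^N\to[0,1]$ is \emph{$\sigma$-smooth} if
$F(u)=\Ex_z[f(\sigma u+\sqrt{1-\sigma^2}\,z)]$
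for some measurable $f\colon\R^N\to[0,1]$. A function $\phi(x,u)$ is $\sigma$-smooth if $\phi(x,\cdot)$ is $\sigma$-smooth for every $x$.
\end{definition}

\begin{definition}
A \emph{$\sigma$-smooth protocol} of cost $c$ consists of a set $\calt$ of at most $2^c$ transcripts, each labeled by an output, and $\sigma$-smooth functions $a_\tau(x,u)$ and $b_\tau(y,u)$ for $\tau\in\calt$, such that
\begin{equation}\label{eq:partition}
\sum_{\tau\in\calt}a_\tau(x,u)\,b_\tau(y,u)=1\qquad\text{for all }x,y,u .
\end{equation}
On input $(x,y)$, it produces $\tau$ with probability $\Ex_u[a_\tau(x,u)b_\tau(y,u)]$.
\end{definition}

One can think of this as a public-coin protocol whose behavior changes slowly with the coins $u$. The next proposition says that every noisy source leads to such a protocol.

\begin{proposition}\label{prop:smooth}
For every source $\mu$ with maximal correlation $\varrho<1$ and every $c$, there is $\sigma\in(0,1)$ with the following property. For every $c$-bit protocol with source $\mu$ whose transcript determines its output, there is a $\sigma$-smooth protocol of cost $c$ whose acceptance probability differs by at most $1/100$ on each input.
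\end{proposition}

\begin{proof}
We may assume that both marginals of $\mu$ have full support. Let $\mu_\epsilon$ be the source in which each player, independently with probability $\epsilon$, replaces his or her symbol by a fresh sample from the marginal. Then $\mu_\epsilon$ has full support.

Consider $[0,1]$-valued functions $\alpha(r)$ and $\beta(r')$, with Efron--Stein decompositions $\sum_S\alpha_S$ and $\sum_S\beta_S$. It is standard~\cite[Section 2]{Mos10} that, under $\mu^N$,
\[
\Ex[\alpha\beta]=\sum_S\Ex[\alpha_S\beta_S]\qquad\text{and}\qquad
|\Ex[\alpha_S\beta_S]|\le\varrho^{|S|}\|\alpha_S\|_2\|\beta_S\|_2 .
\]
Passing to $\mu_\epsilon$ multiplies the term of $S$ by $(1-\epsilon)^{2|S|}$. By Cauchy--Schwarz, the probability of each transcript therefore changes by at most $2\epsilon\max_j j\varrho^j$. Fix $\epsilon>0$ so that this is at most $2^{-c}/100$.

Next we generate $\mu_\epsilon$ exactly from a pair $(g,g')$ of standard Gaussians with correlation $\sigma^2$. Given a distribution $P$ on pairs of symbols, split $\R$ into consecutive intervals, one for each pair, whose Gaussian measures are given by $P$. Alice outputs the first symbol of the pair whose interval contains $g$. Bob outputs the second symbol of the pair whose interval contains $g'$. The resulting distribution $\Psi_\sigma(P)$ is continuous in $P$, and it tends to $P$ uniformly as $\sigma\to1$. Take a small closed ball around $\mu_\epsilon$ inside the simplex. For $\sigma$ close enough to $1$, the map $P\mapsto\mu_\epsilon+P-\Psi_\sigma(P)$ sends this ball into itself. By Brouwer's theorem it has a fixed point, and that point satisfies $\Psi_\sigma(P)=\mu_\epsilon$.

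We may thus run the protocol on the vectors $g=\sigma u+\sqrt{1-\sigma^2}z$ and $g'=\sigma u+\sqrt{1-\sigma^2}z'$. Averaging $\alpha_\tau$ over $z$ and $\beta_\tau$ over $z'$ gives $a_\tau$ and $b_\tau$.
\end{proof}

\section{Protocols for Linear Dependence}\label{sec:ub}

Let $\calv\subseteq\F_q^m$ contain one nonzero vector from each one-dimensional subspace, so that $|\calv|=Q$. Then
\begin{equation}\label{eq:dep}
\Dep_{n,m,q}(x,y)=1\quad\text{if and only if}\quad xv=yv\ \text{ for some }v\in\calv .
\end{equation}
Both protocols below are applications of known ideas. The first is the usual linear sketch for rank, and the second is a noisy search as in~\cite{FRPU94}.

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
With perfectly shared randomness, the players sample a uniform $A\in\F_q^{(m+2)\times n}$. Alice sends $Ax$, and Bob accepts if the columns of $A(x-y)$ are dependent. He always accepts when $\Dep(x,y)=1$. Otherwise each $A(x-y)v$ is uniform, so he accepts with probability at most $Qq^{-(m+2)}\le1/4$.

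With $\rho$-correlated bits, equality can be tested with error $1/10$ using $O_\rho(1)$ bits~\cite{BGI14,CGMS15}. Let $t\triangleq\lceil2\log(20Q)\rceil$. The players go through the vectors $v\in\calv$ in order, and run independent tests of $xv=yv$. They discard $v$ as soon as the answer ``unequal'' has appeared more often than ``equal''. They accept if some $v$ survives $t$ tests. They reject if every $v$ is discarded, or if they have used $20Q+t$ tests without accepting.

If $xv\ne yv$, then $v$ uses at most $5/4$ tests in expectation, and it survives with probability at most $0.6^t\le1/(20Q)$. If $xv=yv$, then $v$ is discarded with probability at most $1/9$. Hence the error is at most $1/20$ when $\Dep(x,y)=0$. By Markov's inequality, it is at most $1/9+1/16$ when $\Dep(x,y)=1$.
\end{proof}

\section{Lower Bound for Noisy Sources}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. The parameters $q$ and $m$ are fixed for the rest of the paper.

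\subsection{Overview of Proof}\label{sec:overview}

Suppose for a moment that the projections $xv$ of a random $x$ were independent. A typical transcript confines $x$ to a set of density about $2^{-c}$, and such a set leaves most projections almost uniform when $c\ll Q$. The same holds for $y$. By~\eqref{eq:dep}, planting $xv=yv$ for a random $v$ then changes the answer, but it barely changes the distribution of the transcript.

In truth the projections are linearly related, and a message such as $Ax$ biases all of them at once. A smooth protocol might use these relations in two ways. It might use them deterministically, for instance by reading the first few rows of $x$. We prevent this by restricting the inputs to a subspace on which the deterministic part of the protocol is constant. It might also use them through its randomness. Here smoothness helps: the joint moments of smooth functions are built from interactions between \emph{pairs} of them. As a result, only the pairwise relations among the inputs matter. The next definition makes this precise.

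\begin{definition}\label{def:hom}
The \emph{type} of a pair $x,y\in X_d$ is the row space of $x-y$, which is a subspace of $\F_q^m$. Two tuples $(x_1,\dots,x_j)$ and $(x'_1,\dots,x'_j)$ have the \emph{same pattern} if $(x_i,x_{i'})$ and $(x'_i,x'_{i'})$ have the same type for all $i,i'$. A function $\phi\colon X_d\times\R^N\to[0,1]$ is \emph{$(s,\epsilon)$-homogeneous} if, for all $j\le s$ and all pairs of $j$-tuples with the same pattern,
\[
\Big|\Ex_u\prod_{i=1}^j\phi(x_i,u)-\Ex_u\prod_{i=1}^j\phi(x'_i,u)\Big|\le\epsilon .
\]
\end{definition}

An \emph{affine map} $\iota\colon X_d\to X_n$ is a map of the form $\iota(x)=x_0+Ax$, with $x_0\in X_n$ and $A\in\F_q^{n\times d}$. It is an \emph{embedding} if $A$ has rank $d$. Embeddings preserve types, and in particular they preserve the value of $\Dep$. The following is our main lemma. It is essential that $n_0$ does not depend on $N$.

\begin{lemma}\label{lem:hom}
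For all $\sigma\in(0,1)$, $\epsilon>0$ and positive integers $L,d,s$, there is $n_0$ such that the following holds for all $n\ge n_0$ and all $N$. For any $\sigma$-smooth functions $\phi_1,\dots,\phi_L\colon X_n\times\R^N\to[0,1]$, there is an embedding $\iota\colon X_d\to X_n$ such that each function $(x,u)\mapsto\phi_l(\iota(x),u)$ is $(s,\epsilon)$-homogeneous.
\end{lemma}

We prove Lemma~\ref{lem:hom} in Section~\ref{sec:hom}. In Subsection~\ref{sec:indep}, we show that a homogeneous function treats the projections as independent. In Subsection~\ref{sec:union} we carry out the union bound, and in Subsection~\ref{sec:finish} we complete the proof.

\subsection{Independence of the Projections}\label{sec:indep}

For $\phi\colon X_d\times\R^N\to[0,1]$, $v\in\calv$ and $w\in\F_q^d$, define
\[
\bar\phi(u)\triangleq\Ex_x[\phi(x,u)],\qquad
\phi^v(w,u)\triangleq\Ex_x[\phi(x,u)\mid xv=w],\qquad
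\Delta_v(\phi,u)\triangleq\Ex_w\big|\phi^v(w,u)-\bar\phi(u)\big| ,
\]
where $x$ and $w$ are uniform. Thus $\Delta_v$ measures how much $\phi$ biases the projection $xv$.

We compare two ways of sampling vectors $(w_v,w'_v)_{v\in\calv}$ in $\F_q^d$, both independent of $u$. In the \emph{ideal} experiment, all $2Q$ vectors are independent and uniform. In the \emph{real} experiment, $w_v=xv$ for a single uniform $x\in X_d$, and the $w'_v$ are uniform and independent of everything else. Distinct vectors of $\calv$ are linearly independent. Hence the $2Q$ vectors are uniform and pairwise independent in both experiments.

\begin{lemma}\label{lem:indep}
For every continuous $\Gamma\colon[0,1]^{2Q}\to\R$, there are $d,s$ and $\epsilon>0$, with $Qq^{-d}\le1/100$, such that the following holds. For every $(s,\epsilon)$-homogeneous $\phi$ on $X_d\times\R^N$, the expectations of
\[
\Gamma\Big(\big(\phi^v(w_v,u),\ \phi^v(w'_v,u)\big)_{v\in\calv}\Big)
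\]
in the real and ideal experiments differ by at most $1$.
\end{lemma}

\begin{proof}
Choose a polynomial that is within $1/4$ of $\Gamma$ on $[0,1]^{2Q}$. Let $s\ge1$ bound its degree, and let $\Lambda\ge1$ bound the sum of the absolute values of its coefficients. Set $\epsilon\triangleq1/(4\Lambda)$. Choose $d$ so that $\zeta\triangleq s^2Qq^{-d}$ is at most $1/(100\Lambda)$.

Fix a monomial of degree $j\le s$. Each of its factors has the form $\phi^v(w,u)$, where $w$ is one of the $2Q$ vectors. For the $i$-th factor, draw a fresh uniform $x_i$ subject to $x_iv=w$. The expectation of the monomial is then
\[
\Ex_{x_1,\dots,x_j}\ \Ex_u\prod_{i=1}^j\phi(x_i,u).
\]

We claim that the pattern of $(x_1,\dots,x_j)$ is almost always the same. Suppose that two factors involve the same variable, with direction $v$. Then the rows of $x_i-x_{i'}$ are independent and uniform in $v^\perp$, so the type is $v^\perp$ except with probability $Qq^{-d}$. Suppose instead that they involve different variables. Then $x_i$ and $x_{i'}$ are independent and uniform, by pairwise independence, so the type is $\F_q^m$ except with probability $Qq^{-d}$. In both experiments, the tuple therefore has one and the same fixed pattern with probability at least $1-\zeta$.

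By homogeneity, the two expectations of the monomial differ by at most $\epsilon+2\zeta\le1/(2\Lambda)$. Summing over monomials contributes at most $1/2$, and the polynomial approximation contributes at most another $1/2$.
\end{proof}

\subsection{The Union Bound}\label{sec:union}

We can now show that a typical transcript leaves a typical projection almost unbiased. We use the exponential-moment form of the union bound, which allows us to average over $u$.

\begin{lemma}\label{lem:union}
For every $c\ge0$, there are $d,s$ and $\epsilon>0$, with $Qq^{-d}\le1/100$, such that the following holds. Let $a_\tau,b_\tau\colon X_d\times\R^N\to[0,1]$, for $\tau\in\calt$, be $(s,\epsilon)$-homogeneous functions that satisfy~\eqref{eq:partition}, where $|\calt|\le2^c$. Then
\[
\frac1Q\sum_{v\in\calv}\sum_{\tau\in\calt}\Ex_u\big[\bar b_\tau(u)\,\Delta_v(a_\tau,u)\big]\le3\sqrt{\frac{c+2}{Q}} ,
\]
and the same bound holds with $a$ and $b$ exchanged.
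\end{lemma}

\begin{proof}
Set
\[
\ell\triangleq c+2,\qquad\lambda\triangleq\sqrt{\ell/Q},\qquad\eta\triangleq\frac{2^{-c}}{4\sqrt Q},\qquad M\triangleq2^{c+1}e^{\ell/2}.
\]
Let $p(t)$ be $t/\eta$ truncated to $[-1,1]$. This function is odd and continuous, and it satisfies $t\,p(t)\ge|t|-\eta$. For $\phi=a_\tau$, define
\[
S\triangleq\sum_{v\in\calv}p\big(\phi^v(w_v,u)-\phi^v(w'_v,u)\big).
\]
Take $d,s,\epsilon$ from Lemma~\ref{lem:indep}, applied to the function $\Gamma$ whose value is $e^{\lambda S}$. This function depends only on $c$ and $Q$.

In the ideal experiment, for fixed $u$, the terms of $S$ are independent, symmetric and bounded by $1$. So $\Ex[e^{\lambda S}]\le e^{\lambda^2Q/2}=e^{\ell/2}$ there. Let $Z(u)$ be the expectation of $e^{\lambda S}$ in the real experiment, given $u$. Lemma~\ref{lem:indep} gives
\begin{equation}\label{eq:mgf}
\Ex_u[Z(u)]\le e^{\ell/2}+1\le2e^{\ell/2}.
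\end{equation}

Now fix $u$ and work in the real experiment. The variables $Y=\phi^v(xv,u)$ and $Y'=\phi^v(w'_v,u)$ are independent and identically distributed, with mean $\bar\phi(u)$. Therefore
\[
\Ex\big[\phi(x,u)\,p(Y-Y')\big]=\Ex\big[Y\,p(Y-Y')\big]=\tfrac12\Ex\big[(Y-Y')\,p(Y-Y')\big]\ge\tfrac12\big(\Delta_v(\phi,u)-\eta\big).
\]
On the other hand, $\lambda S-\ln M\le e^{\lambda S}/M$ and $0\le\phi\le1$, so that
\[
\lambda\,\Ex[\phi(x,u)S]\le\bar\phi(u)\ln M+Z(u)/M .
\]
Combining the last two displays, we get
\[
\frac1Q\sum_{v\in\calv}\Delta_v(\phi,u)\le\eta+\frac{2}{\sqrt{\ell Q}}\Big(\bar\phi(u)\ln M+\frac{Z(u)}{M}\Big).
\]

Multiply by $\bar b_\tau(u)\in[0,1]$, sum over $\tau$, and average over $u$. By~\eqref{eq:partition} we have $\sum_\tau\bar a_\tau(u)\bar b_\tau(u)=1$. Together with~\eqref{eq:mgf}, this bounds the quantity in the lemma by
\[
2^c\eta+\frac{2}{\sqrt{\ell Q}}(\ln M+1)\le\frac{1}{4\sqrt Q}+2.7\sqrt{\frac\ell Q}\le3\sqrt{\frac\ell Q},
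\]
where we used $\ln M+1\le1.35\,\ell$ for $\ell\ge2$. The second claim follows by symmetry.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}\label{sec:finish}

We may assume that $Q>300$, since the bound is trivial otherwise. Let $c$ be the largest integer with $c+2<Q/100$. Take $\sigma$ from Proposition~\ref{prop:smooth} and $d,s,\epsilon$ from Lemma~\ref{lem:union}. Then take $n_0$ from Lemma~\ref{lem:hom}, with $L=2^{c+1}$.

Let $n\ge n_0$, and suppose that $\ISR_\mu(\Dep_{n,m,q})\le c-1$. By Proposition~\ref{prop:smooth}, the function has a $\sigma$-smooth protocol of cost $c$ with error at most $0.344$. Apply Lemma~\ref{lem:hom} to all of its functions $a_\tau$ and $b_\tau$, and let both players apply the resulting embedding to their inputs. This gives a protocol for $\Dep_{d,m,q}$, with the same error, in which every $a_\tau$ and $b_\tau$ is $(s,\epsilon)$-homogeneous.

We consider two input distributions. Under $\mathcal D_0$, the inputs $x,y\in X_d$ are independent and uniform. Then $\Dep(x,y)=0$ with probability at least $1-Qq^{-d}\ge0.99$. Under $\mathcal D_1$, we pick uniform $v\in\calv$ and $w\in\F_q^d$, and draw $x$ and $y$ independently and uniformly subject to $xv=yv=w$. Then $\Dep(x,y)=1$ always. The probabilities of a transcript $\tau$ are
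\[
\Pr_{\mathcal D_0}[\tau]=\Ex_u\big[\bar a_\tau(u)\bar b_\tau(u)\big]
\qquad\text{and}\qquad
\Pr_{\mathcal D_1}[\tau]=\Ex_{u,v,w}\big[a^v_\tau(w,u)\,b^v_\tau(w,u)\big].
\]

For nonnegative numbers $a,b,\bar a,\bar b$, it holds that
\[
ab\ge\min\{a,\bar a\}\min\{b,\bar b\}\ge\bar a\bar b-\bar b(\bar a-a)_+-\bar a(\bar b-b)_+ .
\]
Also $\Ex_w(\bar\phi(u)-\phi^v(w,u))_+=\Delta_v(\phi,u)/2$. Hence
\[
\Pr_{\mathcal D_1}[\tau]\ge\Pr_{\mathcal D_0}[\tau]-\tfrac12\Ex_{u,v}\big[\bar b_\tau(u)\Delta_v(a_\tau,u)+\bar a_\tau(u)\Delta_v(b_\tau,u)\big].
\]
Summing over the rejecting transcripts and applying Lemma~\ref{lem:union}, we obtain
\[
0.344\ge\Pr_{\mathcal D_1}[\text{reject}]\ge\Pr_{\mathcal D_0}[\text{reject}]-3\sqrt{\frac{c+2}{Q}}>0.99\cdot0.656-0.3>0.349 .
\]
This is a contradiction. Thus $\ISR_\mu(\Dep_{n,m,q})\ge c\ge Q/100-3$. \qed

\section{Homogeneous Restrictions}\label{sec:hom}

In this section we prove Lemma~\ref{lem:hom}. In Subsection~\ref{sec:moments}, we show that the joint moments of smooth functions are controlled by finitely many tensor contractions. In Subsection~\ref{sec:dense}, we record the fact about dense sets that we need. In Subsection~\ref{sec:proofhom}, we show that each contraction essentially takes place in a space of bounded dimension. This lets us color the inputs with a bounded number of colors and pass to a monochromatic subspace.

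\subsection{Moments of Smooth Functions}\label{sec:moments}

Let $\kappa\triangleq\sigma/\sqrt{1-\sigma^2}$. We write $\nabla^eF(u)$ for the symmetric tensor of $e$-th partial derivatives of $F$.

\begin{fact}\label{fact:deriv}
If $F$ is $\sigma$-smooth, then $\|\nabla^eF(u)\|\le\kappa^e\sqrt{e!}$ for all $u\in\R^N$ and $e\ge0$.
\end{fact}

\begin{proof}
Differentiating the Gaussian density gives
$\partial^\alpha F(u)=\kappa^{|\alpha|}\,\Ex_z[f(\sigma u+\sqrt{1-\sigma^2}z)H_\alpha(z)]$.
Here the $H_\alpha$ are the Hermite polynomials, which are orthogonal with $\Ex[H_\alpha^2]=\alpha!$. Since $\|\nabla^eF\|^2=\sum_{|\alpha|=e}\frac{e!}{\alpha!}(\partial^\alpha F)^2$, the claim follows from Bessel's inequality.
\end{proof}

Let $G$ be a multigraph on $[j]$ without loops, with degrees $e_1,\dots,e_j$. Let $T_i$ be a tensor over $\R^N$ of order $e_i$, with one index for each edge at $i$. The \emph{contraction} $G(T_1,\dots,T_j)$ is the sum, over all labelings of the edges by elements of $[N]$, of the product of the corresponding entries of $T_1,\dots,T_j$. It satisfies
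\begin{equation}\label{eq:contract}
|G(T_1,\dots,T_j)|\le\prod_{i=1}^j\|T_i\| .
\end{equation}
Indeed, merging two vertices and summing over all the edges between them is a matrix product. This creates no loops, and the norm is submultiplicative. For smooth $F_1,\dots,F_j$, define
\[
\val_G(F_1,\dots,F_j)\triangleq G\big(\Ex_u\nabla^{e_1}F_1(u),\dots,\Ex_u\nabla^{e_j}F_j(u)\big).
\]

\begin{lemma}\label{lem:moments}
For all $\sigma,s,\epsilon$, there are $K\ge1$ and $\delta>0$ such that the following holds for all $N$ and all $j\le s$. Let $F_1,\dots,F_j$ and $F'_1,\dots,F'_j$ be $\sigma$-smooth. Suppose that
\[
|\val_G(F_1,\dots,F_j)-\val_G(F'_1,\dots,F'_j)|\le\delta
\]
for every loopless multigraph $G$ on $[j]$ with at most $K$ edges. Then $|\Ex_u\prod_iF_i(u)-\Ex_u\prod_iF'_i(u)|\le\epsilon$.
\end{lemma}

\begin{proof}
Let $u,z_1,\dots,z_j$ be independent standard Gaussian vectors. For $t\in[0,1]$, set
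\[
u_i(t)\triangleq\sqrt t\,u+\sqrt{1-t}\,z_i\qquad\text{and}\qquad H(t)\triangleq\Ex\prod_{i=1}^jF_i(u_i(t)).
\]
The moment we care about is $H(1)$. By Gaussian integration by parts (Price's formula), differentiating in $t$ applies the operator $\sum_{i<i'}\langle\nabla_{u_i},\nabla_{u_{i'}}\rangle$ inside the expectation. Thus
\[
H^{(k)}(t)=\sum_G\Ex\Big[G\big(\nabla^{e_1}F_1(u_1(t)),\dots,\nabla^{e_j}F_j(u_j(t))\big)\Big],
\]
where $G$ ranges over the $\binom j2^k$ sequences of $k$ edges on $[j]$. By Fact~\ref{fact:deriv} and~\eqref{eq:contract}, each term is at most $\kappa^{2k}\sqrt{(2k)!}\le(2\kappa^2)^kk!$ in absolute value. Hence
\begin{equation}\label{eq:analytic}
|H^{(k)}(t)|\le(s^2\kappa^2)^k\,k!\qquad\text{for all }k\ge0\text{ and }t\in[0,1].
\end{equation}
At $t=0$ the vectors $u_i$ are independent, so $H^{(k)}(0)=\sum_G\val_G(F_1,\dots,F_j)$.

Suppose that the lemma fails. For each integer $K$, take a counterexample with $\delta=1/K$, and let $D_K$ be the difference of its two functions $H$. Then $|D_K(1)|>\epsilon$, while $D_K^{(k)}(0)\to0$ for each fixed $k$. Moreover, $D_K/2$ obeys~\eqref{eq:analytic}. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly with all its derivatives to a function $D$ obeying the same bounds. These bounds make $D$ real analytic on $[0,1]$. All of its derivatives vanish at $0$, so $D\equiv0$. This contradicts $|D(1)|\ge\epsilon$.
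\end{proof}

\subsection{Subspaces in Dense Sets}\label{sec:dense}

A \emph{combinatorial line} in $\Sigma^h$ is obtained by fixing the coordinates outside a nonempty set, and letting the coordinates inside it take a common value that ranges over $\Sigma$. We use the density Hales--Jewett theorem.

\begin{theorem}[\cite{FK91,Pol12}]\label{thm:dhj}
For every finite set $\Sigma$ and every $\alpha>0$, there is $h$ such that every subset of $\Sigma^h$ of density at least $\alpha$ contains a combinatorial line.
\end{theorem}

A standard averaging argument turns one copy into many. A \emph{random affine map} is one in which $x_0$ and $A$ are independent and uniform.

\begin{corollary}\label{cor:many}
For every $d$ and $\alpha>0$, there is $\gamma>0$ such that the following holds for all $n$. If $Z\subseteq X_n$ has density at least $\alpha$, then a random affine map $X_d\to X_n$ has its image inside $Z$ with probability at least $\gamma$.
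\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:dhj} with $\Sigma=X_d$ and density $\alpha/2$. Identify $\Sigma^h$ with $X_{hd}$ by stacking matrices. A combinatorial line is then the image of an embedding $\iota_0\colon X_d\to X_{hd}$.

Let $\iota_1\colon X_{hd}\to X_n$ be a random affine map. The expected density of $\iota_1^{-1}(Z)$ is at least $\alpha$, so the density is at least $\alpha/2$ with probability at least $\alpha/2$. In that case, the image of $\iota_1\circ\iota_0$ lies in $Z$ for some embedding $\iota_0$. There are at most $q^{hd(d+m)}$ choices of $\iota_0$, and for each of them $\iota_1\circ\iota_0$ is a random affine map. So we may take $\gamma=(\alpha/2)\,q^{-hd(d+m)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hom}}\label{sec:proofhom}

Take $K$ and $\delta$ from Lemma~\ref{lem:moments}. Let $\omega$ be the number of subspaces of $\F_q^m$, and set
\[
B\triangleq\max_{0\le e\le K}\kappa^e\sqrt{e!}\ \ge1,\qquad
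B_1\triangleq LKB^2,\qquad
\xi\triangleq\frac{\delta}{3s^2B^s},\qquad
I\triangleq\Big\lceil\frac{\omega KB_1}{\xi^2}\Big\rceil .
\]
We will also use thresholds $1=\theta_0>\theta_1>\dots>\theta_I>0$. They are chosen below, and they do not depend on $n$, $N$ or the functions $\phi_l$.

For $x\in X_n$, $l\in[L]$ and $0\le e\le K$, let $T_{l,e}(x)\triangleq\Ex_u\nabla^e_u\phi_l(x,u)$. This is a symmetric tensor of norm at most $B$. For $1\le k\le e$, let $T^k_{l,e}(x)$ be the same tensor viewed as an $N^k\times N^{e-k}$ matrix. By symmetry, it does not matter which $k$ indices label the rows.

\paragraph{The projections.}
For a subspace $W\subseteq\F_q^m$, the \emph{$W$-class} of $x\in X_n$ is the set of all $y$ such that every row of $x-y$ lies in $W$. These classes partition $X_n$, and the two members of a pair of type $W$ lie in the same $W$-class. For each $W$, each $W$-class $C$ and each $k\in[K]$, define the positive semidefinite matrix
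\[
R_{W,C,k}\triangleq\Ex_{x\in C}\ \sum_{l=1}^L\sum_{e=k}^K T^k_{l,e}(x)\,T^k_{l,e}(x)^{\top}.
\]
Its trace is at most $B_1$. Given a level $\nu\in\{0,\dots,I-1\}$, write the identity matrix as $\Phigh+\Pmid+\Plow$. The three terms are the orthogonal projections onto the eigenspaces of $R_{W,C,k}$ with eigenvalues in $(\theta_\nu,\infty)$, $(\theta_{\nu+1},\theta_\nu]$ and $[0,\theta_{\nu+1}]$, respectively. We write $P_{W,x,k}$ for a projection associated with the $W$-class of $x$. Note that $\Phigh$ has rank at most $B_1/\theta_\nu$.

\paragraph{The middle part.}
Call $x$ \emph{good} at level $\nu$ if
\begin{equation}\label{eq:mid}
\sum_{W,k,l,e}\big\|\Pmid_{W,x,k}\,T^k_{l,e}(x)\big\|^2\le\xi^2 .
\end{equation}
The middle projections of different levels are orthogonal. So the left-hand side, summed over all $I$ levels, is at most $\omega KB_1$. Hence every $x$ is good at some level. Fix a level $\nu$ at which at least a $1/I$ fraction of $X_n$ is good.

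\paragraph{The high part.}
For each $(W,C,k)$, fix a matrix $E_{W,C,k}$ with $\lceil B_1/\theta_\nu\rceil$ rows such that $E^\top E=\Phigh$. The \emph{profile} of $x$ is the list of all tensors
\begin{equation}\label{eq:profile}
\big(E_{W_1,x,k_1}\otimes\dots\otimes E_{W_b,x,k_b}\big)\,T_{l,e}(x).
\end{equation}
Here $l\in[L]$ and $0\le e\le K$, the positive integers $k_1,\dots,k_b$ sum to $e$, and $W_1,\dots,W_b$ are arbitrary subspaces. For $e=0$, the entry is the scalar $T_{l,0}(x)$.

Each of these tensors has norm at most $B$. Their number and their dimensions depend only on $\theta_\nu$ and the fixed parameters. We can therefore color the possible profiles with $M_\nu$ colors, so that corresponding tensors in two profiles of the same color are within distance $\xi$. The number $M_\nu$ depends only on $\theta_\nu$ and the fixed parameters.

It follows that there is a set $Z\subseteq X_n$ of density at least $1/(IM_\nu)$ whose elements are good and have profiles of the same color. Let $\gamma_\nu$ be the constant of Corollary~\ref{cor:many} for this density. Since $\gamma_\nu$ is determined by $\theta_\nu$ and the fixed parameters, we can define the thresholds in advance by
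\[
\theta_{\nu+1}\triangleq\min\Big\{\frac{\theta_\nu}{2},\ \frac{\gamma_\nu\,\xi^2}{3KB_1q^{2dm}}\Big\}.
\]
We choose $n_0$ so that $q^{d-n_0}\le\gamma_\nu/3$ for all $\nu<I$.

\paragraph{The low part.}
Let $\iota\colon X_d\to X_n$ be a random affine map, and fix a pair $x,y\in X_d$ of type $W$. The point $\iota(x)$ is uniform. The rows of $\iota(x)-\iota(y)=A(x-y)$ are uniform in $W$, and they are independent of each other and of $\iota(x)$. So $\iota(x)$ and $\iota(y)$ are two independent uniform elements of a uniformly random $W$-class $C$. Define
\[
\mathrm{low}(x,y)\triangleq\sum_{k,l,l',e,e'}\Big\|T^k_{l,e}(\iota(x))^\top\,\Plow_{W,C,k}\,T^k_{l',e'}(\iota(y))\Big\|^2 .
\]
By independence,
\[
\Ex[\mathrm{low}(x,y)\mid C]=\sum_{k=1}^K\tr\Big(\big(\Plow_{W,C,k}R_{W,C,k}\big)^2\Big)\le KB_1\theta_{\nu+1}.
\]
There are $q^{2dm}$ pairs, including those with $x=y$. By Markov's inequality, the probability that some pair has $\mathrm{low}(x,y)>\xi^2$ is at most $\gamma_\nu/3$. The probability that $\iota$ is not an embedding is at most $q^{d-n}\le\gamma_\nu/3$. The probability that the image of $\iota$ lies in $Z$ is at least $\gamma_\nu$. Hence we can fix an embedding $\iota$ such that
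\begin{equation}\label{eq:low}
\iota(X_d)\subseteq Z\qquad\text{and}\qquad\mathrm{low}(x,y)\le\xi^2\ \text{ for all }x,y\in X_d .
\end{equation}

\paragraph{Comparing two tuples.}
Fix $l\in[L]$, a tuple $(x_1,\dots,x_j)$ in $X_d$ with $j\le s$, and a loopless multigraph $G$ on $[j]$ with at most $K$ edges. Let $F_i\triangleq\phi_l(\iota(x_i),\cdot)$. Then $\val_G(F_1,\dots,F_j)$ is the contraction of the tensors $T_{l,e_i}(\iota(x_i))$.

Suppose that $G$ has $k\ge1$ edges between $i$ and $i'$. Let $W$ be the type of $(x_i,x_{i'})$, and let $C$ be the common $W$-class of their images. We insert $\Phigh_{W,C,k}$ on this bundle of $k$ edges, and we do this for one bundle at a time. Each insertion discards two terms, which we bound using~\eqref{eq:contract}:
\begin{itemize}
\item In the term with $\Pmid$, absorb the projection into the tensor at $i$. By~\eqref{eq:mid}, that tensor now has norm at most $\xi$. So the term is at most $\xi B^{j-1}$.
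\item In the term with $\Plow$, first contract $i$ with $i'$ through the projection. By~\eqref{eq:low}, the resulting tensor has norm at most $\xi$. So the term is at most $\xi B^{j-2}$.
\end{itemize}
Projections inserted earlier can be absorbed into adjacent tensors without increasing their norms, so they do not affect these bounds. There are at most $s^2/2$ bundles, and the total change is therefore at most $s^2\xi B^s$.

Now write each inserted projection as $E^\top E$, and absorb one factor into each end of its bundle. The result is a contraction of $j$ tensors of the form~\eqref{eq:profile}, one from the profile of each $\iota(x_i)$. Which entries of the profiles appear, and how they are contracted, depends only on $l$, $G$ and the pattern of the tuple.

Let $(x'_1,\dots,x'_j)$ be another tuple with the same pattern, with corresponding functions $F'_i$. All points of $Z$ have profiles of the same color. Replacing the $j$ tensors one at a time therefore changes the contraction by at most $s\xi B^{s-1}$ in total. Altogether,
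\[
|\val_G(F_1,\dots,F_j)-\val_G(F'_1,\dots,F'_j)|\le2s^2\xi B^s+s\xi B^{s-1}\le\delta .
\]
This holds for every $G$ with at most $K$ edges. By Lemma~\ref{lem:moments}, the function $(x,u)\mapsto\phi_l(\iota(x),u)$ is $(s,\epsilon)$-homogeneous. \qed

\section{Conclusion and Future Directions}\label{sec:conc}

We showed that noise in the shared randomness can increase the communication complexity of a total function exponentially, and we determined this complexity for linear dependence on long inputs, up to a constant factor.

The main quantitative question concerns the input length. For fixed $m=2$, is $\ISR_\rho(\Dep_{n,2,q})$ already $\Omega(q)$ when $n=2^{\mathrm{poly}(q)}$? A positive answer would also rule out extending the bound of~\cite{GKS16}, with its additive $\log\log n$ term, to all total functions. It would seem to require a way of removing the deterministic part of a protocol without the density Hales--Jewett theorem.

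Our proof also fixes the noise before it chooses $n$. It would be interesting to know how fast $1-\rho$ must tend to zero with $n$ and $q$ for a protocol of cost $O(\log q)$ to exist.

Finally, Lemma~\ref{lem:hom} suggests a general picture. Equality survives noise because it depends only on a pairwise relation between inputs, while linear sketches depend on relations among three or more inputs. Turning this picture into a characterization of the total functions that tolerate noisy randomness is an appealing problem.

\end{document}
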